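\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\plug}{\mathbin{::}}
\newcommand{\scalar}[1]{\mathopen{\ll}#1\mathclose{\gg}}
\newcommand{\mat}[1]{\mathcal{M}_{#1}}
\newcommand{\de}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\infhyp}{\mathcal{R}_{0,1}}
\DeclareMathOperator{\tr}{tr}

\title{Interaction Graphs: One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Seiller's theorem that interaction graphs, restricted to operator graphs, embed in Girard's geometry of interaction in the hyperfinite factor, with preservation of measurement, orthogonality, tensor and cut. The proof hides the vertices of a graph one at a time. Each step is a step of Gaussian elimination, and a single block identity gives the determinant, the feedback equation and the norm bound together. No series of matrices, convergence estimate or theorem about feedback is needed. Associativity, the three-term adjunction and invariance under the merging of parallel edges are obtained on the way, for arbitrary graphs.
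\end{abstract}

\section*{Introduction}

In Seiller's model of multiplicative linear logic \cite{goim}, a proof is a weighted graph. Two graphs $F,G$ interact through their common vertices. Their alternating paths form a new graph $F\plug G$, and their alternating circuits are measured by a number $\scalar{F,G}$. In Girard's model \cite{goi5}, called GoI5, a proof is an operator, and these two roles are played by the feedback equation and the Fuglede--Kadison determinant.

The paper \cite{goim} culminates in three theorems saying that the two models agree on symmetric simple graphs of norm at most $1$. We regard them together as its main theorem, and prove them as Theorem \ref{main}. We also prove the results on general graphs on which the model rests (Corollaries \ref{invariance} and \ref{adjunction}). An appendix derives the $\ast$-autonomous category from these. The sections of \cite{goim} on truth and on sequent calculus are not revisited.

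\subsubsection*{The Known Proof}

The argument of \cite{goim} has five parts.
\begin{enumerate}
\item Merging parallel edges preserves the measurement. This is shown by a binomial expansion for two edges, then an induction, then a limit.
\item The measurement is a series of traces of powers of a matrix.
\item That series is the cologarithm of a determinant. Since the matrix may have norm $1$, this uses eigenvalues, the complex logarithm, Dedekind's test and a separate argument for the eigenvalue $1$.
\item The sums over alternating paths converge. They are then identified, block by block, with a Neumann series.
\item The result has norm at most $1$, by Girard's work on the feedback equation \cite{feedback}.
\end{enumerate}
The most concise later account we know \cite{zeta} presents parts 2 and 3 through zeta functions, for small values of the variable, and refers to \cite{goim} for the identity in part 3.

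The present proof goes through none of these five arguments. Vertices can be hidden successively (Lemma \ref{cutting}), and hiding one vertex is a computation with a single nonnegative number (Lemma \ref{onevertex}). Part 1 is then immediate, and parts 2 to 5 are replaced by one finite induction (Proposition \ref{elimination}), which covers singular and invertible matrices alike. The only series we sum are the scalar series $\sum\lambda^{n}$ and $\sum\lambda^{n}/n$.

\subsubsection*{Elimination}

The tools are classical. Hiding a vertex is the state elimination of automata theory, whose kinship with Gaussian elimination is well known \cite{lehmann}. Successive hiding corresponds to the vanishing axiom of traced categories \cite{jsv}. Cutting paths and circuits into segments is how Seiller proves associativity, the adjunction and the trefoil property \cite{goim,goiadd}. The count in Lemma \ref{onevertex} is the usual count of necklaces \cite{lothaire}.

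Two earlier inductions are close to ours. Lawler and Perlman \cite{lawler} obtain the determinant formula for loop measures by deleting vertices one by one and multiplying Green's functions. Andr\'es-Mart\'inez \cite{andres} shows by induction on the dimension that the execution formula sends finite-dimensional contractions to contractions (see also \cite{fairbanks}). What we add is the observation that, if vertices are hidden rather than deleted, one column operation does both jobs and proves the whole correspondence. None of the results just mentioned is assumed below.

\section{Some Results on Hiding}

This section concerns a single graph. Sums and products of weights are taken in $[0,\infty]$, with $0\cdot\infty=0$, so they may be reordered and expanded freely.

\begin{definition}[Graphs]
A \emph{graph} $K$ has a finite set of vertices $V_{K}$ and at most countably many directed edges, each with a weight\footnote{In \cite{goim} the weights lie in $]0,1]$, and larger ones appear when edges are merged. We allow them from the start.} $\omega(e)\in\,]0,\infty]$. Loops and parallel edges are allowed, and the names of the edges are irrelevant.

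The entry $(w,u)$ of the \emph{adjacency matrix} $\mat{K}$ is the total weight of the edges from $u$ to $w$. A graph is \emph{simple} if it has no parallel edges. We write $\widehat{K}$ for the simple graph with the same adjacency matrix as $K$.
\end{definition}

\begin{definition}[Paths and circuits]
A \emph{path} is a nonempty finite sequence of consecutive edges, and its weight is the product of their weights. A \emph{cycle} is a path that ends where it begins. It is a \emph{$1$-cycle} if it is not of the form $\rho^{k}$ with $k\geqslant2$. A \emph{circuit} (resp.\ \emph{$1$-circuit}) is a cycle (resp.\ $1$-cycle) up to rotation.
\end{definition}

The rotations fixing a cycle of length $n$ form a subgroup of $\mathbb{Z}/n\mathbb{Z}$. Hence every cycle is a power of a unique $1$-cycle, and a $1$-cycle of length $m$ has $m$ distinct rotations, all of them $1$-cycles.

Put $\ell(\lambda)=\sum_{k\geqslant1}\lambda^{k}/k$. This is $-\log(1-\lambda)$ for $0\leqslant\lambda<1$, and $\infty$ for $\lambda\geqslant1$.

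\begin{definition}[Hiding]
Let $S\subseteq V_{K}$. The graph $K/S$ has vertex set $V_{K}\setminus S$. Its edges are the paths of $K$ with both ends outside $S$ and all intermediate vertices in $S$, with their weights. We also set
\[
Z_{S}(K)=\sum_{\pi}\ell(\omega(\pi)),
\]
where $\pi$ ranges over the $1$-circuits of $K$ that stay in $S$.
\end{definition}

\begin{lemma}[Cutting]\label{cutting}
If $S,T\subseteq V_{K}$ are disjoint, then
\[
K/(S\cup T)=(K/S)/T,\qquad Z_{S\cup T}(K)=Z_{S}(K)+Z_{T}(K/S).
\]
\end{lemma}

\begin{proof}
Take a path of $K$ with ends outside $S$, and cut it at each visit to a vertex outside $S$. This is a bijection onto the paths of $K/S$, whose inverse is concatenation. It preserves the weight and the sequence of visits outside $S$, which gives the first equality.

Started at any vertex outside $S$, the same cutting matches the circuits of $K$ that do not stay in $S$ with the circuits of $K/S$. It matches proper powers with proper powers: if $\rho^{k}$ starts outside $S$, then $\rho$ has both ends outside $S$. The second equality follows by sorting the $1$-circuits in $S\cup T$ according to whether they stay in $S$.
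\end{proof}

It therefore suffices to understand the hiding of one vertex.

\begin{lemma}[One vertex]\label{onevertex}
Let $v\in V_{K}$, and write
$\mat{K}=\left(\begin{smallmatrix}N&C\\R&\lambda\end{smallmatrix}\right)$
with $v$ as the last index. Then
\[
\mat{K/\{v\}}=N+C\Big(\sum_{n\geqslant0}\lambda^{n}\Big)R,\qquad Z_{\{v\}}(K)=\ell(\lambda).
\]
\end{lemma}

\begin{proof}
The sequences of $n$ loops at $v$ have total weight $\lambda^{n}$. An edge of $K/\{v\}$ is either an edge of $K$ avoiding $v$, or an edge into $v$ followed by $n\geqslant0$ loops and an edge out of $v$. This is the first equality.

A $1$-circuit $\pi$ of length $m$ in $\{v\}$ and an exponent $k\geqslant1$ account for exactly $m$ cycles, of length $km$ and weight $\omega(\pi)^{k}$. Every cycle in $\{v\}$ arises once in this way. Hence
\[
\sum_{n\geqslant1}\frac{\lambda^{n}}{n}=\sum_{\pi}\sum_{k\geqslant1}\frac{\omega(\pi)^{k}}{k}=Z_{\{v\}}(K).\qedhere
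\]
\end{proof}

\section{Interaction of Graphs}

We recall the two operations of \cite{goim}, and then express both as a hiding.

\begin{definition}[Reduction and measurement]
The graph $F\cup G$ has vertex set $V_{F}\cup V_{G}$, and its edge set is the disjoint union of those of $F$ and $G$. A path or circuit in it is \emph{alternating} if consecutive edges (cyclically consecutive, for a circuit) come from different graphs.

The \emph{reduction} $F\plug G$ is the graph on the symmetric difference $V_{F}\mathbin{\Delta}V_{G}$ whose edges are the alternating paths with both ends in that set. The \emph{measurement} $\scalar{F,G}$ is the sum of $\ell(\omega(\pi))$ over the alternating $1$-circuits $\pi$.
\end{definition}

To get rid of alternation we duplicate the common vertices. This is Girard's usual representation of a cut by a symmetry. A similar duplication occurs in a remark on game semantics in \cite{goim}.

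\begin{definition}[Wiring]
Let $G_{1},\dots,G_{n}$ be graphs such that no vertex belongs to three of them. In the disjoint union of the $V_{G_{i}}$, a shared vertex has two copies, and any other vertex is identified with its only copy. Let $\sigma$ exchange the two copies of each shared vertex and fix the other vertices.

The \emph{wiring} $[G_{1},\dots,G_{n}]$ is the graph on this disjoint union in which each edge of $G_{i}$ from $u$ to $w$ becomes an edge from $(u,i)$ to $\sigma(w,i)$, of the same weight.
\end{definition}

\begin{lemma}\label{wiring}
Let $K=[F,G]$, and let $S$ be the set of copies of shared vertices. Reading $\sigma$ as a permutation matrix, we have
\[
F\plug G=K/S,\qquad\scalar{F,G}=Z_{S}(K),\qquad\mat{K}=\sigma(\mat{F}\oplus\mat{G}).
\]
\end{lemma}

\begin{proof}
An end of an edge lies in $S$ exactly when the original end is shared. An edge $e'$ follows $e$ in $K$ at a vertex of $S$ exactly when $e'$ follows $e$ in $F\cup G$ and the two come from different graphs. This gives the first two equalities. The third restates the definition of $K$.
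\end{proof}

Two consequences hold for all graphs. The first is what permits the merging of parallel edges after a reduction.

\begin{corollary}[Invariance]\label{invariance}
Both $\scalar{F,G}$ and $\mat{F\plug G}$ depend only on $\mat{F}$ and $\mat{G}$. In particular, $\scalar{F,G}=\scalar{F,\widehat{G}}$.
\end{corollary}

\begin{proof}
Hide the vertices of $S$ one at a time. The formulas of Lemma \ref{onevertex} involve only adjacency matrices.
\end{proof}

\begin{corollary}[Associativity and adjunction]\label{adjunction}
If $V_{F}\cap V_{G}\cap V_{H}=\emptyset$, then $(F\plug G)\plug H$ and $\scalar{F,G}+\scalar{F\plug G,H}$ are symmetric\footnote{The second symmetry is the trefoil property of \cite{goiadd}.} in $F,G,H$. In particular, if $V_{G}\cap V_{H}=\emptyset$, then
\[
\scalar{F,G\cup H}=\scalar{F,G}+\scalar{F\plug G,H}.
\]
\end{corollary}

\begin{proof}
In $K=[F,G,H]$, let $S$ consist of the copies of the vertices of $V_{F}\cap V_{G}$, and $T$ of the copies of the other shared vertices. No edge coming from $H$ meets $S$. So, as in Lemma \ref{wiring}, $K/S=[F\plug G,H]$ and $Z_{S}(K)=\scalar{F,G}$. By Lemmas \ref{cutting} and \ref{wiring}, the two expressions are $K/(S\cup T)$ and $Z_{S\cup T}(K)$, which are symmetric. For the last claim, note that $G\plug H=G\cup H$ and $\scalar{G,H}=0$.
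\end{proof}

\section{Adjacency Matrices and Feedback}

A \emph{contraction} is a matrix with finite entries, or a Hilbert space operator, of operator norm at most $1$. We write $M[S]$ for the submatrix of $M$ with rows and columns in $S$. The next proposition is the core of the proof.

\begin{proposition}[Elimination]\label{elimination}
Suppose that $\mat{K}$ is a contraction, and let $S\subseteq V_{K}$. Then:
\begin{enumerate}
\item[(a)] $\mat{K/S}$ is a contraction;
\item[(b)] for each $x\in\mathbb{C}^{V_{K}\setminus S}$ there is $y\in\mathbb{C}^{S}$ such that $\mat{K}(x\oplus y)=(\mat{K/S}\,x)\oplus y$;
\item[(c)] $\det(1-\mat{K}[S])=\exp(-Z_{S}(K))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the size of $S$, the empty case being trivial. Pick $v\in S$, put $T=S\setminus\{v\}$ and $K'=K/\{v\}$, and keep the notation of Lemma \ref{onevertex}.

The rows of a contraction have Euclidean length at most $1$. Thus either $\lambda<1$, or $\lambda=1$ and $R=0$. In both cases the row $h=(\sum_{n\geqslant0}\lambda^{n})R$ is finite and satisfies $R+\lambda h=h$. Since $\mat{K'}=N+Ch$, we obtain
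\begin{equation}\label{pivot}
\begin{pmatrix}N&C\\R&\lambda\end{pmatrix}\begin{pmatrix}1\\h\end{pmatrix}=\begin{pmatrix}\mat{K'}\\h\end{pmatrix}.
\end{equation}
Each of the three claims is read off this identity.

(a) For every vector $\xi$, it gives $\norm{\mat{K'}\xi}^{2}+|h\xi|^{2}\leqslant\norm{\xi}^{2}+|h\xi|^{2}$. So $\mat{K'}$ is a contraction, and the induction hypothesis applies to $K'$ and $T$. As $K'/T=K/S$, this proves (a).

(b) By induction there is $\xi=x\oplus y'$ with $\mat{K'}\xi=(\mat{K/S}\,x)\oplus y'$. By \eqref{pivot}, we can take $y=y'\oplus h\xi$.

(c) In $1-\mat{K}[S]$, add $h_{u}$ times column $v$ to column $u$, for each $u\in T$. By \eqref{pivot}, the result is
\[
\begin{pmatrix}1-\mat{K'}[T]&\ast\\0&1-\lambda\end{pmatrix}.
\]
By induction, its determinant is $\exp(-Z_{T}(K'))\exp(-\ell(\lambda))$. This equals $\exp(-Z_{S}(K))$ by Lemmas \ref{cutting} and \ref{onevertex}.
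\end{proof}

What remains is a translation into Girard's notation.

\begin{definition}[Feedback equation \cite{feedback}]
Let $p,q,r$ be pairwise orthogonal projections on a Hilbert space. Let $A,B$ be hermitian contractions supported by $p+q$ and $q+r$ respectively. An operator $W$ supported by $p+r$ \emph{solves the feedback equation} between $A$ and $B$ if, for all $x\in\operatorname{im}p$ and $z\in\operatorname{im}r$, there are $y,y'\in\operatorname{im}q$ such that
\begin{equation}\label{feedbackeq}
A(x+y)=x'+y',\qquad B(y'+z)=y+z',
\end{equation}
where $x'=pW(x+z)$ and $z'=rW(x+z)$.
\end{definition}

There is at most one solution. Indeed, the difference of two instances of \eqref{feedbackeq} with the same $x,z$ is an instance with $x=z=0$. There we have $\norm{x'}^{2}+\norm{y'}^{2}\leqslant\norm{y}^{2}$ and $\norm{y}^{2}+\norm{z'}^{2}\leqslant\norm{y'}^{2}$, so $x'=z'=0$.

\begin{remark}
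When $1-BA$ is invertible, a solution is given by the closed formula used in \cite{goim}, namely $W=(pA+r)(1-BA)^{-1}(p+Br)$. This is because $\zeta=x+y+z'$ satisfies $(1-BA)\zeta=x+Bz$ and $(pA+r)\zeta=x'+z'$. We will not need this formula.
\end{remark}

\begin{definition}[Operator graphs]
An \emph{operator graph} is a simple graph $F$ with $V_{F}\subset\mathbb{N}$ whose adjacency matrix is a symmetric contraction. When it has to act on more coordinates, this matrix is extended by zeros.
\end{definition}

\begin{proposition}\label{matrices}
Let $F,G$ be operator graphs, with matrices $A,B$ acting on $\mathbb{C}^{V_{F}\cup V_{G}}$. Let $p,q,r$ be the coordinate projections on $V_{F}\setminus V_{G}$, $V_{F}\cap V_{G}$ and $V_{G}\setminus V_{F}$. Then $\widehat{F\plug G}$ is an operator graph, its matrix solves the feedback equation between $A$ and $B$, and
\[
\det(1-AB)=\exp(-\scalar{F,G}).
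\]
\end{proposition}

\begin{proof}
Take $K$ and $S$ as in Lemma \ref{wiring}. Since $\sigma$ is unitary, $\mat{K}$ is a contraction, and Proposition \ref{elimination} applies. By (a), $\mat{F\plug G}$ is a contraction. It is symmetric, because alternating paths can be reversed without changing their weights.

A vector on $V_{K}$ is a pair $(x+y,\,y'+z)$, whose part on $S$ is $(y,y')$. The matrix $\mat{K}$ applies $A$ and $B$ to the two components and then exchanges their $q$-parts. So (b) is exactly \eqref{feedbackeq}, with $W=\mat{F\plug G}$.

Finally, with $I=V_{F}\cap V_{G}$, (c) reads
\[
\exp(-\scalar{F,G})=\det\begin{pmatrix}1&-B[I]\\-A[I]&1\end{pmatrix}=\det(1-A[I]B[I]).
\]
The matrix $AB=AqB$ has zero rows outside $V_{F}$ and zero columns outside $V_{G}$, and $(AB)[I]=A[I]B[I]$. Expanding $\det(1-AB)$ along these rows and columns gives the same value.
\end{proof}

\begin{remark}
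The proposition does not assume that $\scalar{F,G}$ is finite. The measurement is infinite exactly when $\lambda=1$ at some step of the elimination. No edge then enters the vertex being hidden from elsewhere, so its loops contribute nothing to the reduction.
\end{remark}

\section{The Hyperfinite Factor}

\subsection{The two kinds of projects}

\begin{definition}[Operator projects]
An \emph{operator project} is a pair $\de{a}=(a,F)$ of a \emph{wager} $a\in\mathbb{R}_{\geqslant0}$ and an operator graph $F$. Its \emph{carrier} is $V_{F}$. For $\de{b}=(b,G)$, one sets
\begin{align*}
\scalar{\de{a},\de{b}}&=a+b+\scalar{F,G},\\
\de{a}\otimes\de{b}&=(a+b,\,F\cup G)&&\text{if the carriers are disjoint,}\\
\de{a}\plug\de{b}&=(\scalar{\de{a},\de{b}},\,\widehat{F\plug G})&&\text{if }\scalar{\de{a},\de{b}}\neq\infty.
\end{align*}
\end{definition}

Write the hyperfinite factor of type $\mathrm{II}_{\infty}$ as $\infhyp=\mathcal{B}(\ell^{2}(\mathbb{N}))\otimes\mathcal{R}$, where $\mathcal{R}$ is the hyperfinite factor of type $\mathrm{II}_{1}$. Its trace $\tr$ is the product of the usual trace and the normalized trace of $\mathcal{R}$. The map $\Phi(X)=X\otimes1$ is then an injective $\ast$-morphism that sends projections of rank one to projections of trace $1$.

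Let $P$ be a finite projection. The Fuglede--Kadison determinant of an invertible element $X$ of $P\infhyp P$ is $\det_{P}(X)=\exp(\tr\log|X|)$. About its extension to singular elements we use only that it is $0$ when $X$ has a nonzero kernel in the range of $P$ \cite{FK}.

\begin{definition}[Girard's projects]
A \emph{GoI5 project}\footnote{Girard's projects also carry a dialect and a trace on it. As in \cite{goim}, the embedding takes its values among the projects with dialect $\mathbb{C}$ and the identity as trace. These are closed under tensor and cut, so we omit the two components.} is a triple $\de{a}=(P,a,A)$ of a finite projection $P\in\infhyp$ (the carrier), a wager $a\in\mathbb{R}\cup\{\infty\}$, and a hermitian contraction $A\in P\infhyp P$. Let $\de{a}=(p+q,a,A)$ and $\de{b}=(q+r,b,B)$, where $p,q,r$ are pairwise orthogonal with sum $Q$. One sets
\begin{align*}
\scalar{\de{a},\de{b}}&=a+b-\log{\det}_{Q}(Q-AB),\\
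\de{a}\otimes\de{b}&=(p+r,\,a+b,\,A+B)&&\text{if }q=0,\\
\de{a}\plug\de{b}&=(p+r,\,\scalar{\de{a},\de{b}},\,W)&&\text{if $W$ solves \eqref{feedbackeq}.}
\end{align*}
\end{definition}

In either model, two projects are \emph{orthogonal} when they have the same carrier and their measurement is neither $0$ nor $\infty$.

\subsection{The embedding}

For an operator project $\de{a}=(a,F)$, let $\Phi(\de{a})=(\Phi(p_{V_{F}}),a,\Phi(\mat{F}))$, where $p_{V_{F}}$ is the coordinate projection on $V_{F}$. This map is injective.

\begin{theorem}[Seiller]\label{main}
Let $\de{a},\de{b}$ be operator projects.
\begin{enumerate}
\item We have $\scalar{\Phi(\de{a}),\Phi(\de{b})}=\scalar{\de{a},\de{b}}$. Hence $\de{a},\de{b}$ are orthogonal if and only if $\Phi(\de{a}),\Phi(\de{b})$ are.
\item If the carriers are disjoint, then $\de{a}\otimes\de{b}$ is an operator project and $\Phi(\de{a}\otimes\de{b})=\Phi(\de{a})\otimes\Phi(\de{b})$.
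\item If $\scalar{\de{a},\de{b}}\neq\infty$, then $\de{a}\plug\de{b}$ is an operator project and $\Phi(\de{a}\plug\de{b})=\Phi(\de{a})\plug\Phi(\de{b})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\de{a}=(a,F)$ and $\de{b}=(b,G)$. Keep the notation of Proposition \ref{matrices}, and put $Q=\Phi(p+q+r)$.

1. Let $X=1-AB$ on $\mathbb{C}^{V_{F}\cup V_{G}}$. Write $|X|=\sum s_{i}e_{i}$, where the $e_{i}$ are pairwise orthogonal projections of rank one with sum $p+q+r$. Then $|\Phi(X)|=\sum s_{i}\Phi(e_{i})$ and $\tr\Phi(e_{i})=1$, so
\[
{\det}_{Q}(\Phi(X))=\prod s_{i}=|\det X|=\exp(-\scalar{F,G}).
\]
The first equality also holds when some $s_{i}$ is $0$, since $\Phi(X)$ then has a kernel. The last one is Proposition \ref{matrices}.

2. The matrix of $F\cup G$ is the block diagonal matrix $A+B$.

3. By Proposition \ref{matrices}, $\de{a}\plug\de{b}$ is an operator project whose matrix $W$ solves \eqref{feedbackeq}. Choose $y,y'$ for each vector of a basis of $\operatorname{im}(p+r)$, and extend linearly. This gives maps $Y,Y'\colon\operatorname{im}(p+r)\to\operatorname{im}q$ which, extended by zero, satisfy
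\[
A(p+Y)=pW+Y',\qquad B(Y'+r)=Y+rW.
\]
The morphism $\Phi$ preserves these identities. So $\Phi(W)$ solves the feedback equation between $\Phi(A)$ and $\Phi(B)$. Both sides of the claim have carrier $\Phi(p+r)$, and their wagers agree by the first item.
\end{proof}

\section{Conclusion}

The two models agree because both perform the same Gaussian elimination. The matrix that remains is the result of the cut, and the pivots $1-\lambda$ multiply to the determinant whose cologarithm is added to the wager. We close with two limits of the argument.

\paragraph{Finitely many vertices.} The induction places no finiteness condition on the edges, but it does need a finite set of vertices, as in \cite{goim}. It says nothing about general operators of the hyperfinite factor.

\paragraph{Truth.} An embedding that also preserves successful projects is left aside in \cite{goim}, and we have not addressed it.

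\appendix
\section{On the Denotational Semantics}

This appendix is not used above. It recovers the categorical model of \cite{goim} from Corollary \ref{adjunction}, by the standard orthogonality argument \cite{glueing} (see \cite{cobordisms} for its relation to interaction graphs).

A \emph{project} is now a pair $(a,F)$, with $a\in\mathbb{R}_{\geqslant0}$ and $F$ any graph with weights in $]0,1]$. Put
\[
(a,F)\plug(b,G)=(a+b+\scalar{F,G},\,F\plug G),
\]
allowing infinite wagers in intermediate results. On disjoint carriers this is the tensor. On equal carriers it is the measurement, paired with the empty graph. By Corollary \ref{adjunction}, an iterated cut may be rearranged freely as long as no vertex lies in three of the carriers.

A \emph{conduct} is a set $\cond{A}$ of projects on a fixed carrier that equals its biorthogonal $\cond{A}^{\perp\perp}$. It is nonempty, since it contains the edgeless project of wager $1$. We set $\cond{A}\otimes\cond{B}=\{\de{a}\otimes\de{b}\mid\de{a}\in\cond{A},\de{b}\in\cond{B}\}^{\perp\perp}$ and $\cond{1}=\{(0,\emptyset)\}^{\perp\perp}$. A \emph{morphism} $\cond{A}\to\cond{B}$ is a project $\de{f}$ on the disjoint union of the two carriers such that $\de{f}\plug\cond{A}\subseteq\cond{B}$. Distinct occurrences of conducts are always placed on disjoint copies of their carriers.\footnote{In \cite{goim}, carriers are subsets of $\mathbb{N}$ and disjoint unions are coded by parity. The coding plays no role.}

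\begin{theorem}[Seiller]
Conducts and morphisms, composed by cut, form a $\ast$-autonomous category in which $\cond{1}\neq\cond{1}^{\perp}$.
\end{theorem}

\begin{proof}
By rearrangement, the conditions $\de{f}\plug\cond{A}\subseteq\cond{B}$ and $\de{f}\plug\cond{B}^{\perp}\subseteq\cond{A}^{\perp}$ both say that $\de{f}\in(\cond{A}\otimes\cond{B}^{\perp})^{\perp}$. The wagers involved are finite because conducts are nonempty. Likewise, if $\cond{A}=E^{\perp\perp}$ with $E$ nonempty, then $\de{f}\plug E\subseteq\cond{B}$ already gives $\de{f}\plug\cond{B}^{\perp}\subseteq E^{\perp}=\cond{A}^{\perp}$. So morphisms can be tested on generators. Rearrangement now shows that cuts and tensors of morphisms are morphisms, that composition is associative, and that the tensor respects it.

The orthogonal of either bracketing of $\cond{A}\otimes\cond{B}\otimes\cond{C}$ consists of the $\de{f}$ for which every $\de{f}\plug\de{a}\plug\de{b}\plug\de{c}$ has its wager in $]0,\infty[$. So the two bracketings agree, up to the canonical bijection of carriers. In the same way, $\cond{A}\otimes\cond{B}=\cond{B}\otimes\cond{A}$ and $\cond{A}\otimes\cond{1}=\cond{A}$.

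For a bijection $\phi\colon X\to Y$ between disjoint sets, the \emph{fax} of $\phi$ has wager $0$ and edges of weight $1$ in both directions between each $x$ and $\phi(x)$. Cut it against a project whose carrier contains $X$ and avoids $Y$. An edge of the fax can only begin or end an alternating path, so the cut just renames $X$ along $\phi$. Faxes therefore give the identities and the associativity, symmetry and unit isomorphisms. These are natural because they act by renaming. Their coherence diagrams commute because those of the disjoint union of sets do.

A morphism $\cond{A}\to\cond{B}$ is also a morphism $\cond{B}^{\perp}\to\cond{A}^{\perp}$, so $(\cdot)^{\perp}$ is a contravariant involution. The morphisms $\cond{A}\otimes\cond{B}\to\cond{C}^{\perp}$ and the morphisms $\cond{A}\to(\cond{B}\otimes\cond{C})^{\perp}$ are both the elements of $(\cond{A}\otimes\cond{B}\otimes\cond{C})^{\perp}$. This identification is natural, by rearrangement, so the category is $\ast$-autonomous \cite{barr}. Finally, $(0,\emptyset)$ lies in $\cond{1}$ and not in $\cond{1}^{\perp}$.
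\end{proof}

\end{document}
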